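\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{cite,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}

\begin{document}
\title[A short proof of convergence to the periodic semi-wave]{A short proof of convergence to the semi-wave for time-periodic monostable free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t-du_{xx}=f(t,u)$ on an interval $(g(t),h(t))$ whose ends move by the Stefan condition, with $f$ monostable in $u$ and periodic in $t$. Du and Ma recently proved, without a KPP condition, that this problem has exactly one semi-wave and that every spreading solution converges to it. We give a short, self-contained proof of both theorems. The semi-wave comes from a fixed point on a bounded interval and an integration of the equation. Convergence comes from one barrier computation and the choice of a smallest shift, and uniqueness follows from convergence. The linear instability of $u=0$ is not needed.
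\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the large-time profile of solutions to the free boundary problem
\begin{equation}\label{fb}
\begin{cases}
u_t-du_{xx}=f(t,u), & t>0,\ g(t)<x<h(t),\\
u(t,g(t))=0,\quad g'(t)=-\mu u_x(t,g(t)), & t>0,\\
u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)), & t>0,\\
h(0)=-g(0)=h_0,\quad u(0,x)=u_0(x), & |x|\le h_0.
\end{cases}
\end{equation}
Here $d,\mu,h_0>0$, and $u_0\in C^2([-h_0,h_0])$ is positive in $(-h_0,h_0)$ and zero at $\pm h_0$. Our hypotheses on $f:\R\times[0,\infty)\to\R$ are as follows.
\begin{enumerate}
\item[$(\mathbf{f_s})$:] (Smooth) For some $\alpha\in(0,1)$, $f$ is $C^{\alpha/2}$ in $t$, uniformly in $u$, and $C^1$ in $u$, uniformly in $t$.
\item[$(\mathbf{f_p})$:] (Time-periodic) $f(t+T,u)\equiv f(t,u)$ for some $T>0$.
\item[$(\mathbf{f_m})$:] (Monostable) Each $f(t,\cdot)$ vanishes at $0$ and $1$, is positive on $(0,1)$ and is negative on $(1,\infty)$. In addition, $\int_0^Tf_u(t,1)\,dt<0$.
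\end{enumerate}
By $(\mathbf{f_s})$, $f_u$ is a locally uniform limit of difference quotients, so it is continuous in $(t,u)$. All solutions are classical, and a bar denotes the mean over one period.

A solution of \eqref{fb} is called \textbf{spreading} if, as $t\to\infty$,
\[
g(t)\to-\infty,\qquad h(t)\to\infty,\qquad u(t,\cdot)\to1\ \text{ locally uniformly in }\R.
\]
(The constant $1$ is the only positive periodic solution of $w'=f(t,w)$.) A \textbf{semi-wave} is a pair $(k,\Psi)$, with $k$ positive, H\"older continuous and $T$-periodic, such that
\begin{equation}\label{wave}
\begin{cases}
\Psi_t-d\Psi_{yy}+k(t)\Psi_y=f(t,\Psi),\quad 0\le\Psi\le1, & t\in\R,\ y>0,\\
\Psi(t,0)=0,\quad \Psi(t+T,y)=\Psi(t,y), & t\in\R,\ y\ge0,
\end{cases}
\end{equation}
and
\begin{equation}\label{stefan}
k(t)=\mu\Psi_y(t,0)\quad\text{for }t\in\R.
\end{equation}

For $f=f(u)$, problem \eqref{fb} goes back to \cite{DLin,DLou}, and convergence to the semi-wave was proved by Du, Matsuzawa and Zhou \cite{DMZ,DMZ2}. Du, Guo and Peng \cite{DGP} found the semi-wave and the spreading speed for a time-periodic logistic term. The general time-periodic monostable case was settled by Du and Ma \cite{DM}, who built on their work with Wang \cite{DMW} on a different free boundary condition. Our purpose is to give a simpler proof of the two main theorems of \cite{DM}. They are stated there with the further hypothesis $\int_0^Tf_u(t,0)\,dt>0$, which we do not need.

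\begin{theorem}\label{thm1}
Assume $(\mathbf{f_s})$, $(\mathbf{f_p})$ and $(\mathbf{f_m})$. For each $\mu>0$ there is exactly one semi-wave $(k,\Psi)$. It satisfies $\Psi_y>0$ on $\R\times[0,\infty)$ and $\Psi(t,\infty)=1$ uniformly in $t$. Its mean speed obeys the $\mu$-independent bound
\begin{equation}\label{speed}
\bar k<2\sqrt{d\,\bar a_1},\qquad\text{where } a_1(t):=\sup_{0<u<1}\frac{f(t,u)}u .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Under the same assumptions, let $(k,\Psi)$ be the semi-wave and put $K(t):=\int_0^tk(s)\,ds$. For every spreading solution $(u,g,h)$ of \eqref{fb} there are $g^*,h^*\in\R$ such that, as $t\to\infty$,
\begin{gather*}
h(t)-K(t)\to h^*,\qquad h'(t)-k(t)\to0,\qquad \sup_{0\le x\le h(t)}|u(t,x)-\Psi(t,h(t)-x)|\to0,\\
g(t)+K(t)\to g^*,\qquad g'(t)+k(t)\to0,\qquad \sup_{g(t)\le x\le0}|u(t,x)-\Psi(t,x-g(t))|\to0.
\end{gather*}
\end{theorem}

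Theorem 1.1 of \cite{DM} asserts that $\bar k<c^*$ for some $c^*$ independent of $\mu$, which is contained in \eqref{speed}. Remark \ref{rem} gives the same inequality for the particular constant constructed in that paper.

The proof differs from that of \cite{DM} in three places.

\emph{Existence.} In \cite{DM} one first determines all the $k$ for which \eqref{wave} has a positive solution. This takes principal eigenvalues and a dichotomy between semi-waves and traveling waves. We neither use nor reprove that classification. We impose \eqref{stefan} already on a bounded interval, and an integration of the equation keeps the speed away from zero as the interval grows.

\emph{Barriers.} The separate upper and lower solutions of \cite{DM} are replaced by one formula with a sign $\pm$. It needs no extension of $\Psi$, no implicitly defined shifts, and no decay rate for $1-\Psi$ or $1-u$.

\emph{Convergence and uniqueness.} We take the smallest shift of $\Psi$ that lies above all large-time limits of $u$. The upper barrier forces every limit to touch it, and Hopf's lemma then identifies every limit. This replaces the sliding argument for entire solutions, the passage from one time sequence to all times, and the separate uniqueness proof.

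Several of the tools are borrowed. Solving for the speed and the profile together on a bounded interval goes back to Berestycki, Nicolaenko and Scheurer \cite{BNS}, and Schauder's theorem was applied to periodic semi-waves in \cite{DGP}. Estimating a speed by the integral of the reaction term is a familiar device; see \cite{CKOR}. Our barriers are of Fife--McLeod type \cite{FM}. They combine the multiplicative form of \cite{DMZ}, the periodic weight of \cite{ABC,DMW,DM}, and a spatially decaying term of the kind used by Guo, Hamel and Sheng \cite{GHS} for bistable fronts. Improving a shift by means of the strong maximum principle and a barrier is the idea behind Chen's squeezing method \cite{Chen}. The use of Hopf's lemma at an extremal position of the free boundary is as in \cite{DMZ2,DM}.

Section 2 constructs a semi-wave and proves all of Theorem \ref{thm1} except uniqueness. Section 3 proves convergence and deduces uniqueness. For related work on semi-waves in time-periodic and almost periodic media we refer to \cite{SLZ,LL,LLS}, and for the classification of entire solutions to \cite{LZ}.

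\section{Existence and asymptotic behavior of the semi-wave}

In terms of the distance $y$ to the free boundary, both \eqref{fb} and the semi-wave problem lead to the equation
\begin{equation}\label{nonlocal}
w_t-dw_{yy}+\mu w_y(t,0)\,w_y=f(t,w),\qquad w(t,0)=0,
\end{equation}
which is also the formulation used in \cite{LLS}.

Apart from Schauder's fixed point theorem, the maximum principles and Hopf's lemma, we use only the standard linear theory \cite{LSU,Lieb}, and in particular the following local estimates. Let $w_t-dw_{yy}+c(t)w_y=F$ in a rectangle. Let $Q$ be a smaller rectangle at positive distance from the parabolic boundary, except that $Q$ may meet a lateral side on which $w$ is constant.
\begin{enumerate}
\item[(E1)] Bounds for $w,c,F$ in $L^\infty$ give a bound for $w$ in $C^{(1+\alpha')/2,1+\alpha'}(Q)$, for every $\alpha'\in(0,1)$.
\item[(E2)] If $c,F$ are also bounded in $C^{\alpha/2,\alpha}$, then $w$ is bounded in $C^{1+\alpha/2,2+\alpha}(Q)$.
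\end{enumerate}
For \eqref{nonlocal}, the conclusion of (E1) supplies the hypothesis of (E2). Hence a family of solutions of \eqref{nonlocal} with $w$ and $w_y(\cdot,0)$ uniformly bounded is precompact in $C^{1,2}_{loc}$, up to the boundary $y=0$.

To bound the slope at $y=0$, set
\[
\Lambda:=\max_{[0,T]\times[0,1]}|f_u|,\qquad \lambda:=\sqrt{\Lambda/d},\qquad \omega(y):=1-e^{-\lambda y},
\]
and $\mathcal L_c:=\partial_t-d\partial_{yy}+c(t)\partial_y+\Lambda$. Then
\begin{equation}\label{omega}
\mathcal L_c\,\omega=\Lambda+c(t)\omega'\ge\Lambda\quad\text{whenever }c\ge0.
\end{equation}
We also note that if $w$ is a $T$-periodic solution of $w_t-dw_{yy}+k(t)w_y=f(t,w)$, then
\begin{equation}\label{flux}
J(y):=\int_0^T(kw-dw_y)(t,y)\,dt\qquad\text{satisfies}\qquad J'(y)=\int_0^Tf(t,w(t,y))\,dt.
\end{equation}

\begin{lemma}\label{finite}
Let $L$ be so large that $\omega(L)\ge1/2$. Then \eqref{nonlocal} has a $T$-periodic solution $w^L$ on $\R\times[0,L]$ with
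\[
w^L(t,L)=1,\qquad w^L_y\ge0,\qquad w^L_y(t,0)\le2\lambda.
\]
\end{lemma}

\begin{proof}
Let $X$ be the space of $T$-periodic functions in $C^{(1+\alpha)/2,1+\alpha}(\R\times[0,L])$, and consider its closed convex subset
\[
\mathcal C:=\{w\in X:\ 0\le w\le1,\ w_y\ge0,\ w_y(\cdot,0)\le2\lambda\}.
\]
Given $w\in\mathcal C$, put $c:=\mu w_y(\cdot,0)$ and let $z=Sw$ be the $T$-periodic solution of the linear problem
\begin{equation}\label{linear}
\mathcal L_cz=f(t,w)+\Lambda w,\qquad z(t,0)=0,\quad z(t,L)=1.
\end{equation}
It exists and is unique, because the period map of \eqref{linear} contracts the supremum norm by the factor $e^{-\Lambda T}$.

A periodic function $\zeta$ with $\mathcal L_c\zeta\ge0$ cannot have a negative interior minimum. So it is nonnegative if it is nonnegative at both ends of the interval. The right-hand side of \eqref{linear} lies in $[0,\Lambda]$ and is nondecreasing in $y$. We may therefore take for $\zeta$, in turn,
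\[
z,\qquad 1-z,\qquad 2\omega-z,\qquad z(t,y+s)-z(t,y)\quad(0<s<L),
\]
the last one on $[0,L-s]$. This gives $0\le z\le1$, $z_y(t,0)\le2\lambda$ and $z_y\ge0$, so $S(\mathcal C)\subset\mathcal C$.

By (E1) with $\alpha'>\alpha$, the set $S(\mathcal C)$ is precompact in $X$. If $w_n\to w$ in $\mathcal C$, then by (E2) every limit point of $Sw_n$ solves \eqref{linear} and so equals $Sw$. Thus $S$ is continuous, and Schauder's theorem gives a fixed point $w^L$.
\end{proof}

\begin{proposition}\label{exist}
There is a semi-wave $(k,\Psi)$ with $\Psi_y>0$ on $\R\times[0,\infty)$.
\end{proposition}

\begin{proof}
Put $k_L:=\mu w^L_y(\cdot,0)\in[0,2\mu\lambda]$. By (E1), $0\le w^L_y\le C$ on $\R\times[0,L]$, with $C$ independent of $L$. Since $w^L(t,\cdot)$ increases from $0$ to $1$, we have
\[
\int_0^1f(t,s)\,ds=\int_0^Lf(t,w^L)\,w^L_y\,dy\le C\int_0^Lf(t,w^L)\,dy.
\]
Integrating in $t$, and using \eqref{flux} and $w^L_y(t,L)\ge0$, we obtain
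\begin{equation}\label{nondeg}
0<\frac1C\int_0^T\!\!\int_0^1f(t,s)\,ds\,dt\le J(L)-J(0)\le\Big(1+\frac d\mu\Big)\int_0^Tk_L(t)\,dt.
\end{equation}

Along a sequence $L\to\infty$, $w^L$ converges in $C^{1,2}_{loc}(\R\times[0,\infty))$ to a function $\Psi$ with $\Psi_y\ge0$. It solves \eqref{wave} with $k:=\mu\Psi_y(\cdot,0)\in C^{\alpha/2}$. By \eqref{nondeg} we have $\bar k>0$, so $\Psi\not\equiv0$. Periodicity and the strong maximum principle give $\Psi>0$ for $y>0$, and Hopf's lemma gives $k>0$. Finally, $p:=\Psi_y\ge0$ is a strong solution of $p_t-dp_{yy}+kp_y=f_u(t,\Psi)p$ and is positive at $y=0$. Hence it is positive everywhere.
\end{proof}

The next lemma does not assume monotonicity, so it can be used in the proof of uniqueness.

\begin{lemma}\label{limit}
Every semi-wave satisfies \eqref{speed}, and $\Psi\to1$, $\Psi_y\to0$ as $y\to\infty$, uniformly in $t$.
\end{lemma}

\begin{proof}
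By (E1), $\Psi$ and $\Psi_y$ are bounded and uniformly continuous. So the function $J$ of \eqref{flux}, with $w=\Psi$, is bounded, and $f(t,\Psi)\ge0$ is integrable over $(0,T)\times(0,\infty)$. Being uniformly continuous, $f(t,\Psi)$ tends to $0$ as $y\to\infty$, uniformly in $t$. Thus for each $\eta\in(0,1/2)$, $\Psi$ takes no value in $[\eta,1-\eta]$ when $y$ is large. By connectedness, either $\Psi\to0$ or $\Psi\to1$, uniformly in $t$. In both cases $\Psi_y\to0$, by uniform continuity.

Suppose that $\Psi\to0$. Then $J\le J(\infty)=0$, so
\[
d\int_0^T\Psi_y\,dt\ge\int_0^Tk\Psi\,dt\ge0.
\]
The nonnegative function $y\mapsto\int_0^T\Psi\,dt$ is then nondecreasing and tends to $0$. This forces $\Psi\equiv0$, contrary to $k>0$. Hence $\Psi\to1$.

For \eqref{speed}, let $\rho:=\sqrt{\bar a_1/d}$ and $N(t):=\int_0^\infty e^{-\rho y}\Psi(t,y)\,dy>0$. Integration by parts gives
\[
N'=(d\rho^2-\rho k)N-d\Psi_y(t,0)+\int_0^\infty e^{-\rho y}f(t,\Psi)\,dy<(d\rho^2-\rho k+a_1)N.
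\]
Divide by $N$ and average over a period to get $\bar k<d\rho+\bar a_1/\rho=2\sqrt{d\bar a_1}$.
\end{proof}

\section{Precise propagation profile}

Throughout this section $(k,\Psi)$ is a fixed semi-wave from Proposition \ref{exist}, and $K(t)=\int_0^tk(s)\,ds$. We work only in $x\ge0$. Let $(u,h)$, with $h>0$, be any classical solution of
\begin{equation}\label{half}
\begin{cases}
u_t-du_{xx}=f(t,u),\quad u\ge0, & t>0,\ 0\le x<h(t),\\
u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)), & t>0,
\end{cases}
\end{equation}
such that, as $t\to\infty$,
\begin{equation}\label{spread}
h(t)\to\infty,\qquad u(t,\cdot)\to1\ \text{ locally uniformly in }[0,\infty),\qquad \max_{[0,h(t)]}u(t,\cdot)\to1.
\end{equation}
Both Theorem \ref{thm2} and the uniqueness of the semi-wave will follow from the next result.

\begin{proposition}\label{main}
There is $h^*\in\R$ such that, as $t\to\infty$,
\[
h(t)-K(t)\to h^*,\qquad h'(t)-k(t)\to0,\qquad \sup_{0\le x\le h(t)}|u(t,x)-\Psi(t,h(t)-x)|\to0.
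\]
\end{proposition}

\subsection{Upper and lower bounds}

Define $\kappa>0$ by $\overline{f_u(\cdot,1)}=-3\kappa$. Let $\phi$ be the $T$-periodic function with
\[
\phi'=\big(f_u(t,1)+3\kappa\big)\phi,\qquad \min\phi=1,
\]
and put $P:=\max\phi$ and $k_0:=\min k>0$. Fix $\nu>0$ so small that $d\nu^2\le\kappa$ and $\sigma:=\nu k_0\le\kappa$. Given positive numbers $\epsilon,B,\tau,b$, we define for $t\ge\tau$
\begin{equation}\label{barrier}
\begin{cases}
q(t,x):=\epsilon\,\phi(t)\big(e^{-\sigma(t-\tau)}+e^{-\nu x}\big), & x\ge 0,\\[1mm]
\xi^\pm(t):=b+K(t)-K(\tau)\pm B\epsilon\big(1-e^{-\sigma(t-\tau)}\big),\\[1mm]
U^\pm(t,x):=\big(1\pm q(t,x)\big)\,\Psi(t,\xi^\pm(t)-x), & 0\le x\le\xi^\pm(t).
\end{cases}
\end{equation}
The term $e^{-\nu x}$ leaves a fixed margin at $x=0$, while near the front it decays exponentially in time.

\begin{lemma}\label{trap}
There are constants $\epsilon_0,B>0$, and for each $\epsilon\in(0,\epsilon_0]$ a number $R_\epsilon>0$, such that the following hold whenever $\tau,b\ge R_\epsilon$.
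\begin{enumerate}
\item[\rm(i)] If $h(\tau)<b$ and $u(\tau,x)\le(1+\epsilon)\Psi(\tau,b-x)$ on $[0,h(\tau)]$, then for all $t\ge\tau$ we have $h(t)<\xi^+(t)$ and $u\le U^+$ on $[0,h(t)]$.
\item[\rm(ii)] If $h(\tau)>b$ and $u(\tau,x)\ge(1-\epsilon)\Psi(\tau,b-x)$ on $[0,b]$, then for all $t\ge\tau$ we have $h(t)>\xi^-(t)$ and $u\ge U^-$ on $[0,\xi^-(t)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Choice of the constants.

Take $\delta\in(0,1)$ such that $|f_u(t,\theta)-f_u(t,1)|\le\kappa$ for $|\theta-1|\le\delta$. Put $\epsilon_0:=\delta/(4P)$, so that $0<q\le\delta/2<1/2$. By Lemma \ref{limit} there is $M>0$ such that
\begin{equation}\label{M}
\Psi\ge1-\delta/2\quad\text{and}\quad 2d\nu\Psi_y\le\kappa\Psi\qquad\text{for }y\ge M.
\end{equation}
Set
\[
m:=\min_{[0,T]\times[0,M]}\Psi_y>0,\qquad C_0:=2\max_{[0,T]\times[0,2]}|f_u|+2d\nu\sup\Psi_y,
\]
and fix $B$, independent of $\epsilon$, so large that
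\begin{equation}\label{B}
\frac{2P}{B\sigma}\,C_0\le\frac m2,\qquad \frac{2P}{B\sigma}\max k<1.
\end{equation}
Finally, by \eqref{spread} and Lemma \ref{limit}, we can choose $R_\epsilon\ge M+B$ such that
\begin{equation}\label{R}
|u(t,0)-1|\le\epsilon/2\quad\text{and}\quad(1+\epsilon)\Psi(t,y)\ge1+\epsilon/2\qquad\text{for }t,y\ge R_\epsilon.
\end{equation}

\textbf{Step 2.} The differential inequalities.

Write $y=\xi^\pm(t)-x$ and $\beta(t):=B\sigma\epsilon e^{-\sigma(t-\tau)}$, so that $(\xi^\pm)'=k\pm\beta$. Let $\mathcal N[U]:=U_t-dU_{xx}-f(t,U)$. By \eqref{wave} and the mean value theorem, there is $\theta$ between $\Psi=\Psi(t,y)$ and $U^\pm$ such that
\[
\pm\mathcal N[U^\pm]=(q_t-dq_{xx})\Psi+2dq_x\Psi_y+(1\pm q)\beta\Psi_y+qf(t,\Psi)-qf_u(t,\theta)\Psi.
\]
We have $q_t-dq_{xx}\ge(f_u(t,1)+2\kappa)q$, $|q_x|\le\nu q$ and $f(t,\Psi)\ge0$. Therefore
\[
\pm\mathcal N[U^\pm]\ge qE+\tfrac12\beta\Psi_y,\qquad E:=\big(2\kappa+f_u(t,1)-f_u(t,\theta)\big)\Psi-2d\nu\Psi_y.
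\]
If $y\ge M$, then $|\theta-1|\le\delta$, and $E\ge0$ by \eqref{M}. If $0\le y\le M$, then
\[
x\ge b-B-M+k_0(t-\tau)\ge k_0(t-\tau),\qquad\text{so}\qquad q\le2P\epsilon e^{-\sigma(t-\tau)}=\frac{2P}{B\sigma}\,\beta.
\]
In this range $E\ge-C_0$ and $\Psi_y\ge m$, and we use \eqref{B}. In both cases we obtain
\begin{equation}\label{pde}
\pm\mathcal N[U^\pm]\ge0.
\end{equation}
At $y=0$ we have $-\mu U^\pm_x=(1\pm q)k$ by \eqref{stefan}. The same bound on $q$ and \eqref{B} give
\begin{equation}\label{front}
\pm\big[(\xi^\pm)'(t)+\mu U^\pm_x(t,\xi^\pm(t))\big]=\beta-qk>0.
\end{equation}

\textbf{Step 3.} Comparison.

Take the upper signs in case (i) and the lower signs in case (ii). Let $t_1\in(\tau,\infty]$ be the first time at which $\xi^\pm=h$, and consider the region $\tau\le t<t_1$, $0\le x\le\min\{h(t),\xi^\pm(t)\}$. Since $q\ge\epsilon$ when $t=\tau$ or $x=0$, the hypothesis and \eqref{R} give $\pm(U^\pm-u)\ge0$ there. This also holds on the right boundary, where $u=0\le U^+$ in case (i) and $U^-=0\le u$ in case (ii). By \eqref{pde} and the maximum principle it holds in the whole region.

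Suppose that $t_1<\infty$. Both $U^\pm$ and $u$ vanish at $(t_1,h(t_1))$, so $\pm(U^\pm_x-u_x)\le0$ at that point. By \eqref{front} and \eqref{half},
\[
\pm(\xi^\pm-h)'(t_1)>\mp\mu\,(U^\pm_x-u_x)(t_1,h(t_1))\ge0.
\]
This is impossible, because $\pm(\xi^\pm-h)$ is positive before $t_1$ and zero at $t_1$. Hence $t_1=\infty$.
\end{proof}

Both parts of the lemma can be applied with $\epsilon=\epsilon_0$, by \eqref{spread}. For (i), choose $\tau\ge R_{\epsilon_0}$ with $u(\tau,\cdot)\le1+\epsilon_0/2$, and then $b=h(\tau)+R_{\epsilon_0}$. For (ii), take $b=R_{\epsilon_0}$ and then $\tau$ large. It follows that
\begin{equation}\label{bounded}
H(t):=h(t)-K(t)\quad\text{is bounded for }t\ge1.
\end{equation}
In particular $h-\xi^-$ is bounded. So the inequality $u\ge U^-$ shows that for each $\eta>0$ and all large $Y$ we have $u\ge1-\eta$ on $[Y,h(t)-Y]$ when $t$ is large. Together with \eqref{spread}, this gives
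\begin{equation}\label{behind}
\lim_{Y\to\infty}\ \limsup_{t\to\infty}\ \sup_{0\le x\le h(t)-Y}|u(t,x)-1|=0.
\end{equation}

\subsection{Limits along time sequences}

The function $v(t,y):=u(t,h(t)-y)$ solves \eqref{nonlocal} for $0<y<h(t)$, with $\mu v_y(t,0)=h'(t)\ge0$. For $t\ge1$, both $v$ and $\mathcal L_{h'}v=f(t,v)+\Lambda v$ are bounded. In view of \eqref{omega}, for a large constant $A$ we have $\mathcal L_{h'}(A\omega-v)\ge0$ in $(1,\infty)\times(0,h(1))$, and $A\omega\ge v$ on the parabolic boundary of this strip. Hence $v\le A\omega$ in the strip, and $0\le h'\le\mu A\lambda$.

By \eqref{bounded} and the compactness noted after (E2), every sequence of multiples of $T$ tending to infinity now has a subsequence $\{t_n\}$ along which
\begin{equation}\label{pair}
v(\cdot+t_n,\cdot)\to V\ \text{ in }C^{1,2}_{loc}(\R\times[0,\infty)),\qquad H(\cdot+t_n)\to I\ \text{ in }C^1_{loc}(\R).
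\end{equation}
We call any such $(V,I)$ a \emph{limit pair}. It satisfies $0\le V\le1$ and
\begin{equation}\label{V}
V_t-dV_{yy}+(k+I')V_y=f(t,V),\qquad V(t,0)=0,\qquad \mu V_y(t,0)=k+I'.
\end{equation}
We call $a\in\R$ \emph{admissible} if every limit pair satisfies
\[
I(t)\le a\quad\text{and}\quad V(t,y)\le\Psi(t,y+a-I(t))\qquad\text{for all }t\in\R,\ y\ge0.
\]

\begin{lemma}\label{adm}
If $\epsilon,\tau,b$ satisfy the hypotheses of Lemma {\rm\ref{trap}(i)}, then $b-K(\tau)+B\epsilon$ is admissible. Moreover, there is a smallest admissible number, which we denote by $h^*$.
\end{lemma}

\begin{proof}
Let $a:=b-K(\tau)+B\epsilon$, so that $\xi^+\le K+a$. For $t\ge\tau$ and $0\le y\le h(t)$, Lemma \ref{trap}(i) gives
\[
H(t)<a,\qquad v(t,y)\le\big(1+q(t,h(t)-y)\big)\Psi(t,y+a-H(t)).
\]
For each fixed $y$ we have $q(t,h(t)-y)\to0$ as $t\to\infty$, so $a$ is admissible. We have seen that such $\epsilon,\tau,b$ exist, so the set of admissible numbers is nonempty. It is closed, and it is bounded below by $I(0)$ for any limit pair.
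\end{proof}

\subsection{Identification of the limit pairs}

\begin{lemma}\label{ident}
Every limit pair satisfies $I(t)=h^*$ and $V(t,\cdot)=\Psi(t,\cdot)$ for $t\le0$.
\end{lemma}

\begin{proof}
Let $(V,I)$ and $\{t_n\}$ be as in \eqref{pair}, and put
\[
Z(t,y):=\Psi(t,y+h^*-I(t))-V(t,y)\ge0.
\]
Both terms solve the differential equation in \eqref{V}. So $Z$ solves a linear homogeneous parabolic equation with bounded coefficients in $\R\times(0,\infty)$.

\textbf{Step 1.} We prove that $I(0)=h^*$.

Suppose that $\gamma:=h^*-I(0)>0$. Then $Z(0,0)>0$, and the strong maximum principle gives $Z(0,y)>0$ for all $y\ge0$. For $0\le\epsilon\le\min\{\epsilon_0,\gamma/(4B)\}$ define
\[
G(\epsilon,y):=(1+\epsilon)\Psi(0,y+\gamma-2B\epsilon),
\]
so that $G(0,\cdot)>V(0,\cdot)$ on $[0,\infty)$. By Lemma \ref{limit},
\[
\partial_\epsilon G=\Psi-2B(1+\epsilon)\Psi_y\to1\quad\text{as }y\to\infty,\ \text{ uniformly in }\epsilon.
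\]
Hence there is $Y$, independent of $\epsilon$, such that $G(\epsilon,y)\ge G(0,y)$ for $y\ge Y$. By continuity on the compact interval $[0,Y]$, we can now fix $\epsilon>0$ so small that
\[
G(\epsilon,y)>V(0,y)\quad\text{for all }y\ge0.
\]

Choose $Y'$ such that $G(\epsilon,y)\ge1+\epsilon/2$ for $y\ge Y'$. Using \eqref{pair} for $y\le Y'$ and the last part of \eqref{spread} for $y\ge Y'$, we find that
\[
v(t_n,y)\le G(\epsilon,y)\quad\text{for }0\le y\le h(t_n)\text{ and all large }n.
\]
Since $t_n$ is a multiple of $T$, the hypotheses of Lemma \ref{trap}(i) hold for large $n$ with $\tau=t_n$ and $b=h(t_n)+\gamma-2B\epsilon$. By Lemma \ref{adm}, the numbers $H(t_n)+\gamma-B\epsilon$ are admissible. They converge to $h^*-B\epsilon$, which contradicts the minimality of $h^*$.

\textbf{Step 2.} We prove that $Z\equiv0$ for $t\le0$.

By Step 1, $I$ attains its maximum at $t=0$, so $I'(0)=0$. Then \eqref{stefan} and \eqref{V} give
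\[
Z(0,0)=0,\qquad \mu Z_y(0,0)=-I'(0)=0.
\]
If $Z$ were positive at some point with $t<0$, it would be positive for $y>0$ at all later times, and Hopf's lemma would give $Z_y(0,0)>0$. Hence $Z\equiv0$ for $t\le0$. Taking $y=0$ shows that $I(t)=h^*$ for $t\le0$, and then $V=\Psi$ for these $t$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemma \ref{ident}, all limit pairs equal $(\Psi,h^*)$ for $t\in[-T,0]$. So on this time interval \eqref{pair} holds for the full sequence $t_n=nT$. This means that, as $t\to\infty$,
\[
H(t)\to h^*,\qquad H'(t)\to0,\qquad \sup_{0\le y\le Y}|v(t,y)-\Psi(t,y)|\to0\quad\text{for each }Y>0.
\]
On the remaining range $Y\le y\le h(t)$, both $v$ and $\Psi$ are uniformly close to $1$ when $Y$ and then $t$ are large, by \eqref{behind} and Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
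By Proposition \ref{exist} and Lemma \ref{limit}, only uniqueness remains. Let $(k_1,\Psi_1)$ be any semi-wave, and set
\begin{equation}\label{other}
h(t):=1+\int_0^tk_1(s)\,ds,\qquad u(t,x):=\Psi_1(t,h(t)-x).
\end{equation}
This pair solves \eqref{half}, and it satisfies \eqref{spread} by Lemma \ref{limit}. Proposition \ref{main} shows that $k_1(t)-k(t)$ and $\Psi_1(t,y)-\Psi(t,y)$ tend to $0$ as $t\to\infty$, for each $y\geq 0$. Both are periodic in $t$, so both vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $z'=f(t,z)$ with $z(0)=1+\max u_0$. Then $u\le z$ by comparison, and $z$ decreases to $1$ by $(\mathbf{f_p})$ and $(\mathbf{f_m})$. Hence, for a spreading solution, both $(u(t,x),h(t))$ and $(u(t,-x),-g(t))$ satisfy \eqref{half} and \eqref{spread}. Proposition \ref{main}, applied to each of them, gives all six limits.
\end{proof}

\begin{remark}\label{rem}
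The constant $c^*$ constructed in \cite{DM} is the supremum of $\bar k$ over the nonnegative $T$-periodic $k\in C^{\alpha/2}$ for which \eqref{wave} has a positive solution. So the semi-wave satisfies $\bar k\le c^*$ for every $\mu$. The inequality is strict because $\bar k$ is strictly increasing in $\mu$, as we now check.

Let $(k_1,\Psi_1)$ be the semi-wave for some $\mu_1<\mu$, and suppose that $\bar k_1\ge\bar k$. The pair \eqref{other} satisfies $h'\le-\mu u_x(t,h(t))$, and the proof of Lemma \ref{trap}(i) uses only this half of the Stefan condition. So $H$ is bounded above, and it is bounded below by assumption. The limit pairs have $V=\Psi_1$ and $k+I'=k_1$. Lemma \ref{adm} and Step 1 of Lemma \ref{ident} apply without change, and give $Z(0,0)=0$ and $I'(0)=0$. Thus $k_1(0)=k(0)$, and
\[
0\le Z_y(0,0)=k(0)\Big(\frac1\mu-\frac1{\mu_1}\Big)<0,
\]
a contradiction.
\end{remark}

\end{document}
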